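# A staircase proof of the relative Hofer estimate

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the Khanevsky–Ziltener estimate $\|\tilde\varphi\|_M\le 2a+\|\varphi\|_U/N$, with the same hypotheses and constants. We add to the Hamiltonian a descending staircase of disjoint copies of itself and apply the triangle inequality. The Hamiltonian is never normalized, reparametrized or cut into time pieces.

## 1. The theorem, earlier work, and what is new

Let $(M,\omega)$ be a symplectic manifold without boundary. A *Hamiltonian* is a function $H\in C_c^\infty([0,1]\times M)$. We say that it is *supported in* $K\subset M$ if its support lies in $[0,1]\times K$. Its vector field is defined by $\omega(X_t,\cdot)=dH_t$, its flow is $\varphi_H^t$, and we write $\varphi_H=\varphi_H^1$. These time-one maps form the group $\operatorname{Ham}_c(M)$. The Hofer length and the Hofer norm are

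$$
\ell(H)=\int_0^1\bigl(\max H_t-\min H_t\bigr)\,dt,
\qquad
\|\varphi\|_M=\inf\{\ell(H):\varphi_H=\varphi\}.
$$

For $U\subset M$ open and $\varphi\in\operatorname{Ham}_c(U)$, let $\tilde\varphi\in\operatorname{Ham}_c(M)$ be the extension of $\varphi$ by the identity. Let $B(a)\subset\mathbb R^2$ be the open disc of area $a$ centred at the origin.

**Theorem** (Khanevsky–Ziltener [KZ, Theorem 1]). *Let $U\subset M$ be open, let $a>0$, and let $N\ge1$ be an integer. Suppose that there are a symplectic manifold $M'$ and a symplectic embedding $\iota:B(Na)\times M'\to M$ with $U\subset\iota(B(a)\times M')$. Then every $\varphi\in\operatorname{Ham}_c(U)$ satisfies*

$$
\|\tilde\varphi\|_M\le 2a+\frac{\|\varphi\|_U}{N}.
$$

Taking the infimum over all admissible $(a,N)$ gives the formulation in [KZ].

**Earlier work.** Estimates of this type go back to Sikorav [Si], whose argument gives the bound $16a$ for $B(a)\times\mathbb R^{2n-2}\subset\mathbb R^{2n}$; see [HZ, §5.6]. Moving $N$ pieces of a flow, one at a time, into disjoint regions is a standard device; see [PS] and [CHS]. As noted in [KZ], it gives the weaker bound $2Na+2\|\varphi\|_U/N$.

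The only previous proof of the full theorem that I know is the one in [KZ]. It has three steps.

1. Choose a map $\psi$ of norm at most $a$ whose iterates produce $N$ disjoint copies of the support.
2. Cut the flow into $N$ time pieces and run them simultaneously on these copies. Compare the result with $\tilde\varphi$ by a commutator identity of Burago–Ivanov–Polterovich [BIP], as used by Brandenbursky–Kędra [BK].
3. Prove a pinching lemma, to be applied before the other steps. It is needed because the maximum of one time piece can occur together with the minimum of another, which would cost a factor of 2. The lemma reparametrizes time and adds a cut-off function with a carefully chosen time-dependent coefficient. This confines all values of the Hamiltonian to one short interval without changing its time-one map.

**What is new.** The theorem is due to [KZ]; the contribution here is its proof. We replace steps 2 and 3 together by one linear identity between functions, equation (3) below. The idea is to divide the *amplitude* of $H$ into $N$ parts instead of dividing time. At time $t$, every copy then carries the same function $H_t/N$, so there is nothing to pinch. The factorization into time pieces disappears as well.

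We keep step 1 and Sikorav's use of the bound $2\|\psi\|$ for a commutator with $\psi$. Identity (3) is the classical telescoping identity showing that a function is cohomologous to its Birkhoff averages. Such averages were used in Hofer geometry by Polterovich [P]. In [KZ], step 1 is left as "an elementary argument"; we prove it in §3 for completeness.

## 2. The staircase

We use two chain-rule formulas [HZ, §5.1]. For Hamiltonians $F,G$ and a symplectomorphism $\psi$,

$$
(\varphi_G^t)^{-1}\varphi_F^t\ \text{ is the flow of }\ (F_t-G_t)\circ\varphi_G^t,
\qquad
\varphi^t_{G\circ\psi}=\psi^{-1}\varphi_G^t\,\psi .
$$

Here $(G\circ\psi)_t=G_t\circ\psi$. Write $\|\cdot\|=\|\cdot\|_M$. The formulas show that $d(f,g)=\|g^{-1}f\|$ is a bi-invariant pseudometric on $\operatorname{Ham}_c(M)$. We do not need its nondegeneracy. The first formula gives

$$
d(\varphi_F,\varphi_G)\le \ell(F-G). \tag{1}
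$$

For $\psi\in\operatorname{Ham}_c(M)$, the second gives

$$
d(\varphi_{G\circ\psi},\varphi_G)=\|(\varphi_G^{-1}\psi^{-1}\varphi_G)\,\psi\|\le 2\|\psi\|. \tag{2}
$$

**Proposition.** *Let $H$ be a Hamiltonian supported in a compact set $K$. Let $\psi\in\operatorname{Ham}_c(M)$ be such that $K,\psi(K),\dots,\psi^{N-1}(K)$ are pairwise disjoint. Then*

$$
\|\varphi_H\|\le \frac{\ell(H)}{N}+2\|\psi\|.
$$

*Proof.* The Hamiltonian $H\circ\psi^{-j}$ is supported in $\psi^j(K)$. Define the staircase

$$
G=\sum_{j=1}^{N-1}\frac{N-j}{N}\,H\circ\psi^{-j}.
$$

For $0\le j\le N-1$, the coefficient of $H\circ\psi^{-j}$ is $(N-j)/N$ in $H+G$ and $(N-j-1)/N$ in $G\circ\psi$. Hence

$$
H+G-G\circ\psi=\frac1N\sum_{j=0}^{N-1}H\circ\psi^{-j}=:A. \tag{3}
$$

At each point at most one term of this sum is nonzero. So every value of $A_t$ is a value of $H_t/N$, and $\ell(A)\le\ell(H)/N$.

Since $H$ and $G$ are supported in disjoint subsets of $M$, we have $\varphi_{H+G}=\varphi_G\varphi_H$. By (1), (2) and (3),

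$$
\|\varphi_H\|
=d(\varphi_{H+G},\varphi_G)
\le d(\varphi_{H+G},\varphi_{G\circ\psi})+d(\varphi_{G\circ\psi},\varphi_G)
\le\frac{\ell(H)}N+2\|\psi\|.
\qquad\blacksquare
$$

For $N=4$, the coefficients of the copies of $H$ are as follows.

| | $K$ | $\psi(K)$ | $\psi^2(K)$ | $\psi^3(K)$ |
|---|---|---|---|---|
| $H+G$ | $1$ | $3/4$ | $1/2$ | $1/4$ |
| $G\circ\psi$ | $3/4$ | $1/2$ | $1/4$ | $0$ |
| $G$ | $0$ | $3/4$ | $1/2$ | $1/4$ |

Lowering the staircase by one step costs at most $\ell(H)/N$. Shifting it to the right costs at most $2\|\psi\|$. Together these two moves erase $H$.

## 3. The shift

**Lemma.** *Let $W=B(Na)\times M'$, and let $K\subset B(a)\times M'$ be compact. There is a smooth compactly supported function $P:W\to[0,a]$ whose time-one map $\psi$ makes $K,\psi(K),\dots,\psi^{N-1}(K)$ pairwise disjoint.*

*Proof.* For $N=1$ take $P=0$. Otherwise, let $D\subset B(Na)$ be an open round disc of area $a$ whose boundary is tangent to $\partial B(Na)$ at a point $O$.

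The disc $B(a)$ slides onto $D$ by translations inside $B(Na)$. This motion has a linear Hamiltonian. Multiply it by a function in $C_c^\infty(W)$ equal to 1 near the compact set swept out by $K$. The resulting time-one map $\tau$ satisfies $\tau(K)\subset D\times M'$. If $P$ works for $\tau(K)$, then $P\circ\tau$ works for $K$. So we may assume that $K\subset D\times M'$.

Take polar coordinates $(r,\theta)$ centred at $O$, with $\theta\in(0,\pi)$ measured from the common tangent line. With $R(\theta)=2\sqrt{a/\pi}\,\sin\theta$, we have

$$
D=\{0<r<R(\theta)\},\qquad B(Na)=\{0<r<\sqrt N\,R(\theta)\}.
$$

Set

$$
x=\frac{r^2}{R(\theta)^2},\qquad y=\frac12\int_0^\theta R(u)^2\,du .
$$

Then $dx\wedge dy=r\,dr\wedge d\theta$. Thus $(x,y)$ identifies $B(Na)$ symplectically with $(0,N)\times(0,a)$, and $D$ with $(0,1)\times(0,a)$.

The function $y$ generates translation in $x$ at unit speed. During the time interval $[0,N-1]$, the set $K$ sweeps out a compact set $T\subset W$. Choose a smooth compactly supported $\beta:W\to[0,1]$ equal to 1 near $T$, and put $P=\beta y$. Then $0\le P\le a$, and $\psi^j(K)\subset\{j<x<j+1\}$ for $0\le j\le N-1$. $\blacksquare$

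## 4. Proof of the theorem

We may assume $U\neq\emptyset$. Then $\iota$ has codimension zero, and we use it to identify $W=B(Na)\times M'$ with an open subset of $M$.

Let $H$ be any Hamiltonian on $U$ generating $\varphi$, supported in a compact set $K\subset U$. The set $U$ is not compact, because its projection to $\mathbb R^2$ is open and nonempty. So each $H_t$ already takes the value 0 on $U$, and extending $H$ by zero to $M$ does not change $\ell(H)$. The extension generates $\tilde\varphi$.

Extend the function $P$ of the Lemma by zero as well. Its time-one map $\psi$ has $\|\psi\|_M\le a$, so the Proposition gives

$$
\|\tilde\varphi\|_M\le 2a+\frac{\ell(H)}N .
$$

Take the infimum over $H$. $\blacksquare$

**Remark.** Because time is left untouched, the proof controls the whole isotopy. Put $f_t=(\varphi^t_{G\circ\psi})^{-1}\varphi^t_{H+G}$. This is the flow of $A_t\circ\varphi^t_{G\circ\psi}$, whose oscillation at each time is at most $1/N$ times that of $H_t$. Since $\varphi_H^t=(\varphi_G^t)^{-1}\varphi^t_{H+G}$, bi-invariance and the computation in (2) give $d(f_t,\varphi_H^t)\le2a$ for all $t$. Thus every compactly supported Hamiltonian isotopy of $U$ is followed, at distance at most $2a$, by an isotopy of $M$ that moves at least $N$ times more slowly at every instant.
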